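\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dr}{\mathrm{d}}
\newcommand{\sca}{\mathfrak{s}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bV}{\bm{V}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\Mone}{\mathrm{M}_1}
\newcommand{\Jone}{\mathrm{J}_1}

\title{\bf A short proof of the fractional diffusion limit for a diffusively reflected kinetic Fokker-Planck particle}
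\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle moves in the half-line. Its velocity is a diffusion with a heavy-tailed equilibrium, and is resampled whenever the particle meets the origin. B\'ethencourt proved that the rescaled position converges to a symmetric stable process reflected on its infimum. We give a short proof of this theorem, based on one coupling with the free particle and on an elementary count of the records of a symmetric random walk. The proof gives convergence in the $\Mone$-topology for every initial condition, under a tail condition on the restarting velocity which is weaker than both of the original moment conditions.
\end{abstract}

\section{Introduction}

When the equilibrium of a linear kinetic equation has a heavy tail, the rescaled density of the position may approach a solution of the fractional heat equation. Such \textit{fractional diffusion limits} were obtained for linear Boltzmann equations by Mellet, Mischler and Mouhot \cite{MMM} and by Jara, Komorowski and Olla \cite{JKO}. For the kinetic Fokker-Planck equation on the line, the underlying particle is the \textit{free process}
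\begin{equation}\label{free}
 V_t=v_0+\int_0^t \mathrm{F}(V_s)\dr s+B_t,\qquad X_t=x_0+\int_0^tV_s\dr s,
\end{equation}
where $B$ is a Brownian motion and $\mathrm{F}$ is a weak restoring force. Its convergence to a stable process was derived by Barkai, Aghion and Kessler \cite{BAK} in connection with cold atoms. It was proved by Lebeau and Puel \cite{LP} with spectral methods, and by Fournier and Tardif \cite{FT} with probabilistic ones.

\medskip
B\'ethencourt \cite{B} placed a diffusive wall at the origin and identified the scaling limit of the resulting particle. The purpose of this note is to give a simpler proof of his theorem.

\medskip
The model is as follows. Let $(M_n)_{n\geq1}$ be i.i.d.\ with law $\mu$ on $(0,\infty)$, independent of $B$, and let $(x_0,v_0)$ belong to $E=((0,\infty)\times\RR)\cup(\{0\}\times(0,\infty))$. The \textit{reflected process} solves
\begin{equation}\label{reflected}
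 \bV_t=v_0+\int_0^t\mathrm{F}(\bV_s)\dr s+B_t+\sum_{n\geq1}(M_n-\bV_{\btau_n-})\bm{1}_{\{\btau_n\leq t\}},\qquad
 \bX_t=x_0+\int_0^t\bV_s\dr s,
\end{equation}
where $\btau_1<\btau_2<\cdots$ are the positive times at which $\bX$ vanishes. We call them \textit{collisions}. Our hypothesis on the force is that of \cite{B}, and holds throughout.

\begin{assumption}\label{A_force}
The function $\mathrm{F}$ is bounded and Lipschitz, and $\mathrm{F}=\frac{\beta}{2}\frac{\Theta'}{\Theta}$ for some $\beta\in(1,5)$ and some even $C^1$ function $\Theta:\RR\to(0,\infty)$ with $|v|\Theta(v)\to1$ as $|v|\to\infty$.
\end{assumption}

\begin{assumption}\label{A_mu}
As $v\to\infty$, we have $v^{(\beta+1)/2}\mu((v,\infty))\to0$.
\end{assumption}

We set
\[
 \alpha=\frac{\beta+1}{3},\qquad c_\beta=\Big(\int_\RR\Theta^\beta(v)\dr v\Big)^{-1},\qquad
 \sigma_\alpha=\frac{3^{1-2\alpha}2^{\alpha-1}\pi c_\beta}{\Gamma^2(\alpha)\sin(\pi\alpha/2)}.
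\]
Let $Z^\alpha$ be the symmetric stable process with $\EE[e^{i\xi Z^\alpha_t}]=\exp(-t\sigma_\alpha|\xi|^\alpha)$, and let $R^\alpha_t=Z^\alpha_t-\inf_{s\leq t}Z^\alpha_s$.

\begin{theorem}\label{main}
Under Assumptions \ref{A_force} and \ref{A_mu}, for every $(x_0,v_0)\in E$,
\[
 (\epsilon^{1/\alpha}\bX_{t/\epsilon})_{t\geq0}\longrightarrow(R^\alpha_t)_{t\geq0}\qquad\text{as }\epsilon\to0,
\]
both in law for the $\Mone$-topology and in the sense of finite dimensional distributions.
\end{theorem}

This contains the main theorem of \cite{B}. There, $x_0=0$, the finite dimensional convergence is proved when $\mu$ has a moment of some order larger than $(\beta+1)/2$, and the $\Mone$-convergence when it has a moment of some order larger than $(\beta+1)(\beta+2)/6$. By Markov's inequality, each of these conditions implies Assumption \ref{A_mu}. It is conjectured in \cite{B} that the first one suffices for the $\Mone$-convergence and that the initial condition plays no role. Theorem \ref{main} confirms both statements.

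\medskip
Informally, Assumption \ref{A_mu} arises as follows. Up to time $t$ there are about $t^{1/2}$ collisions. A particle restarted with a large velocity $v$ covers a distance of order $v^3$ before it first stops, and this is visible at scale $t^{1/\alpha}$ when $v$ is of order $t^{1/(\beta+1)}$. The assumption says that such a velocity is unlikely to occur in $t^{1/2}$ trials.

\subsection*{Comments and comparison with the literature}

The proof in \cite{B} bounds $\bX$ from below and from above by two different couplings with $\cX_t=X_t-\min_{s\leq t}X_s$. The second coupling, inspired by Bertoin \cite{Bertoin}, deletes time from the free path after each collision, until the free velocity reaches the next $M_n$. To show that little time is deleted, two hitting times are proved to have tails equivalent to $Ct^{-1/2}$ with the same constant $C$. This is the hard step. It uses It\^o's excursion theory, a bivariate Wiener-Hopf factorization from Berger, B\'ethencourt and Tardif \cite{BBT}, and Tauberian theorems.

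\medskip
We keep from \cite{B} the comparison with $\cX$ through a time-change, but we cut and paste the free path differently, so that no persistence asymptotics are needed. We also reprove the stable limit of the free process, with its constant, so that no result of \cite{B}, \cite{BBT} or \cite{FT} is used. Besides textbook probability, we rely on Dufresne's identity \eqref{dufresne}, on the stable invariance principle for random walks, and on standard properties of the $\Mone$-topology. These are stated in Section \ref{S_prelim}.

\medskip
Several ingredients come from earlier work. Writing the position as a sum of independent areas is the approach of \cite{BAK}. The Brownian representation \eqref{feller} is used in \cite{FT,B}, and the law \eqref{dufresne} serves in \cite{B} to bound a moment. Deducing $\Mone$-convergence from the monotonicity of $X$ between zeros of $V$ is also done in \cite{B}, with a L\'evy process in place of our random walk, and so is the observation that $\cX$ spends little time at $0$. Splitting a walk at its minimum goes back to Sparre Andersen \cite{SA}; see Dembo, Ding and Gao \cite{DDG} and Berger and B\'ethencourt \cite{BB} for applications to additive functionals. Finally, for random walks restarted at a boundary, it is standard to run the unperturbed walk on its own clock and to bound the number of restarts by a number of ladder epochs; see the survey of Pilipenko \cite{P}.

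\medskip
For the scattering equation with a diffusive boundary, fractional limits are due to Cesbron, Mellet and Puel \cite{CMP} in the half-space, and to B\'ethencourt and Fournier \cite{BF} in convex domains. The latter paper shows that a heavy enough restarting law leads to a limit which leaves the boundary by jumps. We make no claim when Assumption \ref{A_mu} fails.

\subsection*{Plan of the paper and sketch of the proof}

Section \ref{S_prelim} gathers the tools. In particular, it introduces a symmetric random walk $S$ embedded in $X$, whose running minimum agrees with that of $X$ up to an error of at most $1$ at each zero of $V$.

\medskip
Theorem \ref{main} is proved in Section \ref{S_reflected}. After a collision, we let the particle move with independent noise until its velocity vanishes, and call this a \textit{launch}. The particle then copies the increments of $X$ until the next collision. At that moment $X$ is at its running minimum, and we skip to the next zero of $V$. With this coupling, $\bX$ differs from a time-change of $\cX$ by at most the length of the latest launch. The skipped time is time that $\cX$ spends at $0$, which is negligible because $R^\alpha_1>0$ a.s. It remains to see that there are only $O(t^{1/2})$ launches up to time $t$. This holds because each launch pushes down the minimum of $X$, while $S$ has only $O(n^{1/2})$ records in $n$ steps.

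\medskip
Section \ref{S_free} proves the scaling limit of the free process. It does not depend on Section \ref{S_reflected}.

\section{Preliminaries}\label{S_prelim}

\subsection{Well-posedness}\label{S_wp}

Since $\mathrm{F}$ is Lipschitz, \eqref{free} has a unique solution, and \eqref{reflected} is solved from one collision to the next. We call \textit{flight} a free position process started from $(0,M)$, with $M\sim\mu$, and stopped when it returns to $0$. We check in Subsection \ref{S_walk} that all collision times are finite. By the strong Markov property of $B$, the pieces of $\bX$ on the intervals $[\btau_n,\btau_{n+1}]$, $n\geq1$, are i.i.d.\ flights, independent of the initial piece on $[0,\btau_1]$. Their durations are positive, so $\btau_n\to\infty$. This description determines the law of $\bX$.

\subsection{The velocity until its first zero}

Let $m=\Theta^\beta$ and $\sca(v)=\int_0^v\dr u/m(u)$, so that the generator of $V$ is $\mathcal{L}f=(mf')'/(2m)$ and $\mathcal{L}\sca=0$. Write $\PP_v$ for the law of the free velocity started from $v\geq0$, and set
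\[
 T=\inf\{t\geq0:V_t=0\},\qquad Y=\int_0^TV_s\dr s,\qquad p=\frac{\beta+1}{2}>1,\qquad K=\frac{2^\alpha3^{1-2\alpha}}{\Gamma(\alpha)}.
\]
We will use Dufresne's identity \cite{D} in the following form, see \cite[Section 2.2]{LS} (where the Brownian motion has variance $2t$). If $W$ is a standard Brownian motion started from $w>0$, if $\zeta$ is its first zero and if $a>0$, then
\begin{equation}\label{dufresne}
 I_a:=\int_0^\zeta W_u^{1/a-2}\dr u\overset{d}{=}\frac{2a^2w^{1/a}}{\bm{\Gamma}_a},
\end{equation}
where $\bm{\Gamma}_a$ has density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$. Since $\PP(\bm{\Gamma}_a<x)\leq x^a/\Gamma(a+1)$, with equivalence as $x\to0$, it follows that
\begin{equation}\label{tailI}
 \PP(I_a>y)\leq\frac{(2a^2)^a}{\Gamma(a+1)}\,w\,y^{-a},\qquad\text{with equivalence as }y\to\infty.
\end{equation}

\begin{lemma}\label{L_launch}
There is a constant $C$ such that, for all $v\geq0$, the following hold.
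\begin{enumerate}[label=(\roman*),itemsep=1pt]
 \item For all $y>0$, $\PP_v(Y>y)\leq C\sca(v)y^{-\alpha}$ and $\PP_v(T>y)\leq C\sca(v)y^{-p}$.
 \item As $y\to\infty$, $y^\alpha\PP_v(Y>y)\to K\sca(v)$.
 \item $\EE_v[T]=2\int_0^\infty\sca(u\wedge v)m(u)\dr u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v>0$. The local martingale $\sca(V)$ has bracket $\int_0^tm(V_s)^{-2}\dr s$, which tends to infinity because $m$ is bounded. It is therefore a Brownian motion $W$, started from $\sca(v)$ and run with this clock. Hence $T<\infty$ and, changing variables,
\begin{equation}\label{feller}
 T=\int_0^\zeta\psi(W_u)\dr u,\qquad Y=\int_0^\zeta\phi(W_u)\dr u,\qquad\text{where }\psi=m^2\circ\sca^{-1},\quad\phi=\sca^{-1}\psi.
\end{equation}
Brownian motion killed at $0$ has Green function $2(w\wedge w')$, which gives \textit{(iii)} after the substitution $w'=\sca(u)$.

The functions $\psi$ and $\phi$ are continuous on $[0,\infty)$. Since $m(u)\sim u^{-\beta}$ and $\sca(u)\sim u^{3\alpha}/(3\alpha)$ as $u\to\infty$, we have
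\[
 \psi(w)\sim(3\alpha w)^{1/p-2}\quad\text{and}\quad\phi(w)\sim(3\alpha w)^{1/\alpha-2}\qquad\text{as }w\to\infty.
\]
Both exponents are negative, so $T\leq C'I_p$ and $Y\leq C'I_\alpha$ for some constant $C'$, and \eqref{tailI} gives \textit{(i)}.

Let $c=(3\alpha)^{1/\alpha-2}$ and $\delta\in(0,c\wedge1)$. Since $1/\alpha-2>-3/2$, there is $C_\delta$ such that
\[
 |\phi(w)-cw^{1/\alpha-2}|\leq\delta w^{1/\alpha-2}+C_\delta w^{-3/2}\qquad\text{for all }w>0.
\]
Thus $|Y-cI_\alpha|\leq\delta I_\alpha+C_\delta I_2$. By \eqref{tailI}, $\PP(C_\delta I_2>\delta y)=O(y^{-2})$, whence
\[
 \PP\Big(I_\alpha>\frac{1+\delta}{c-\delta}\,y\Big)-O(y^{-2})\leq\PP_v(Y>y)\leq\PP\Big(I_\alpha>\frac{1-\delta}{c+\delta}\,y\Big)+O(y^{-2}).
\]
We multiply by $y^\alpha$, let $y\to\infty$ using \eqref{tailI} and $\alpha<2$, and then let $\delta\to0$. This proves \textit{(ii)}, because $(2\alpha^2c)^\alpha/\Gamma(\alpha+1)=K$.
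\end{proof}

\subsection{An embedded random walk}\label{S_walk}

From now on, $(X,V)$ is the free process started from $(0,0)$, and
\[
 \underline{X}_t=\min_{s\leq t}X_s,\qquad\cX_t=X_t-\underline{X}_t.
\]
We set $\gamma_0=0$ and, for $k\geq0$,
\[
 \theta_k=(\gamma_k+1)\wedge\inf\{t\geq\gamma_k:|V_t|=1\},\qquad\gamma_{k+1}=\inf\{t\geq\theta_k:V_t=0\},\qquad S_k=X_{\gamma_k}.
\]
These times are chosen so that
\begin{equation}\label{cycle}
 |X_t-S_k|\leq1\ \text{ on }[\gamma_k,\theta_k],\qquad\text{and}\qquad V\text{ has no zero in }[\theta_k,\gamma_{k+1}).
\end{equation}
In particular, $X$ is monotone on $[\theta_k,\gamma_{k+1}]$. By the strong Markov property, $(\gamma_k,S_k)_{k\geq0}$ has i.i.d.\ increments. As $\mathrm{F}$ is odd, $S_1$ is symmetric. The next lemma is proved in Section \ref{S_free}.

\begin{lemma}\label{L_walk}
We have $\bar\gamma:=\EE[\gamma_1]\in(0,\infty)$, and $y^\alpha\PP(|S_1|>y)\to Kc_\beta\bar\gamma$ as $y\to\infty$.
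\end{lemma}

A non-degenerate symmetric walk oscillates, so $\inf_{t\geq0}X_t=-\infty$ a.s. The same holds from any initial condition, since the velocity reaches $0$. This shows that the collision times are finite.

\subsection{$\Mone$-topology and the scaling limit of the free process}

We endow the space of real c\`adl\`ag functions on $[0,\infty)$ with the $\Mone$-topology, see Whitt \cite[Chapter 12]{W}. Suppose that $x_n\to x$ in this topology. We use the following standard facts.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
 \item $x_n(t)\to x(t)$ whenever $x$ is continuous at $t$. If $y_n-x_n\to0$ locally uniformly, then $y_n\to x$. See \cite[Sections 12.3--12.5]{W}.
 \item The reflection map $x\mapsto(x(t)-0\wedge\inf_{s\leq t}x(s))_{t\geq0}$ is continuous \cite[Theorem 13.5.1]{W}.
 \item If $\lambda_n\geq0$ is c\`adl\`ag and non-decreasing, and $\lambda_n(t)\to ct$ locally uniformly with $c>0$, then $x_n\circ\lambda_n\to x(c\,\cdot)$ \cite[Theorem 13.2.3]{W}.
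 \item If $x_n$ is constant between consecutive points of $\epsilon_n\mathbb{Z}$, with $\epsilon_n\to0$, then the linear interpolation of its values at these points also converges to $x$ \cite[Section 6.2]{W}.
\end{enumerate}
We also use the stable invariance principle \cite[Section 4.5]{W}.
\begin{enumerate}[label=(\alph*),start=5]
 \item If $S$ is a symmetric random walk with $y^\alpha\PP(|S_1|>y)\to D\in(0,\infty)$, where $\alpha\in(0,2)$, then $(\epsilon^{1/\alpha}S_{\lfloor t/\epsilon\rfloor})_{t\geq0}$ converges in law for the $\Jone$-topology, hence for the $\Mone$-topology, to the symmetric stable process with characteristic exponent $\frac{\pi D}{2\Gamma(\alpha)\sin(\pi\alpha/2)}|\xi|^\alpha$.
\end{enumerate}
We say that a process $G$ has \textit{scaling limit} $Z$ if $(\epsilon^{1/\alpha}G_{t/\epsilon})_{t\geq0}\to Z$ in law for the $\Mone$-topology as $\epsilon\to0$. The following lemma will be used twice.

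\begin{lemma}\label{L_transfer}
Let $G$ and $H$ be continuous processes, let $\lambda$ be a non-decreasing c\`adl\`ag process with $\lambda(0)=0$, and let $c>0$. Assume that $G$ has scaling limit $Z$ and that, in probability as $t\to\infty$,
\[
 t^{-1}\lambda(t)\to c\qquad\text{and}\qquad t^{-1/\alpha}\sup_{u\leq t}|H_u-G_{\lambda(u)}|\to0.
\]
Then $H$ has scaling limit $(Z_{ct})_{t\geq0}$.
\end{lemma}

\begin{proof}
By monotonicity, $\epsilon\lambda(t/\epsilon)\to ct$ locally uniformly in $t$, in probability. This limit is deterministic, so the convergence holds jointly with that of $(\epsilon^{1/\alpha}G_{t/\epsilon})_{t\geq0}$. By (c), $G\circ\lambda$ has scaling limit $(Z_{ct})_{t\geq0}$, and by (a) so has $H$.
\end{proof}

The next result is due to Fournier and Tardif \cite{FT} for finite dimensional distributions, and to B\'ethencourt \cite{B} in the present form. A short proof is given in Section \ref{S_free}.

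\begin{theorem}\label{T_free}
The process $X$ has scaling limit $Z^\alpha$. Consequently, by \textup{(b)}, $\cX$ has scaling limit $R^\alpha$.
\end{theorem}

\section{The reflected process with diffusive boundary condition}\label{S_reflected}

\subsection{A construction from the free process}

We take three independent objects. The first is the free process $(X,V)$. The second is the initial piece $(\bX_t)_{t\leq\btau_1}$ of the solution of \eqref{reflected}; we set $T_0=\btau_1$ and $Y_0=\max_{t\leq\btau_1}\bX_t$. The third is an i.i.d.\ sequence of \textit{launches} $(U^n)_{n\geq1}$, where $U^n$ is a free velocity with initial law $\mu$, stopped at its first zero $T_n$. The length of the $n$-th launch is $Y_n=\int_0^{T_n}U^n_s\dr s>0$.

\medskip
Set $s_1=0$ and, for $n\geq1$,
\[
 t_n=\inf\{t>s_n:X_t=X_{s_n}-Y_n\},\qquad s_{n+1}=\inf\{t\geq t_n:V_t=0\},\qquad\btau_{n+1}=\btau_n+T_n+t_n-s_n.
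\]
These times are finite by Subsection \ref{S_walk}, and $V_{s_n}=0$ for all $n$. For $t<\btau_1$ we put $\lambda(t)=0$. For $n\geq1$ and $t\in[\btau_n,\btau_{n+1})$, we put
\begin{equation}\label{construction}
 \lambda(t)=s_n+(t-\btau_n-T_n)_+,\qquad\bX_t=\int_0^{(t-\btau_n)\wedge T_n}U^n_s\dr s+X_{\lambda(t)}-X_{s_n}.
\end{equation}
The clock $\lambda$ is c\`adl\`ag and non-decreasing. It stays at $s_n$ during the $n$-th launch, runs through $[s_n,t_n)$ at unit speed, and then jumps to $s_{n+1}$.

\begin{proposition}\label{P_law}
The process $\bX$ defined by \eqref{construction} has the law of the position in \eqref{reflected}.
\end{proposition}

\begin{proof}
Fix $n\geq1$, and enlarge the filtration of $V$ at time $0$ by the initial piece and all the launches. Then $s_n$ is a stopping time with $V_{s_n}=0$. By the strong Markov property, $V_{s_n+\cdot}$ is a copy of $V$, independent of the pair formed by $U^n$ and $(\bX_t)_{t\leq\btau_n}$. The two members of this pair are independent, because the second is a function of the initial piece and of $V,U^1,\dots,U^{n-1}$. Hence $U^n$ followed by $V_{s_n+\cdot}$ is a free velocity with initial law $\mu$, independent of $(\bX_t)_{t\leq\btau_n}$. Its integral first returns to $0$ at time $T_n+t_n-s_n$, and equals $\bX_{\btau_n+\cdot}$ until then. So the pieces of $\bX$ are independent flights, as required by Subsection \ref{S_wp}.
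\end{proof}

\subsection{A comparison result}

We first note that, for every $n\geq1$,
\begin{equation}\label{minimum}
 X_{s_n}=\underline{X}_{s_n},\qquad\cX=0\ \text{ on }[t_n,s_{n+1}],\qquad X_{s_{n+1}}\leq X_{s_n}-Y_n.
\end{equation}
Indeed, assume the first equality, which is clear for $n=1$. Then $t_n$ is the first time at which $X$ reaches the level $\underline{X}_{s_n}-Y_n$, so that $X_{t_n}=\underline{X}_{t_n}$ and $V_{t_n}\leq0$. Thus $V\leq0$ on $[t_n,s_{n+1}]$, and $X$ is non-increasing there. This gives the other two claims, as well as the first one for $n+1$.

\medskip
Since $\sum_nY_n=\infty$ a.s., \eqref{minimum} forces $s_n\to\infty$. We define
\[
 N_t=\#\{n\geq1:s_n\leq t\}\qquad\text{and}\qquad\Lambda_t=\int_0^t\bm{1}_{\{\cX_u=0\}}\dr u.
\]

\begin{proposition}\label{P_compare}
Almost surely, for all $t\geq0$, with $n=N_{\lambda(t)}$,
\[
 0\leq\bX_t-\cX_{\lambda(t)}\leq\max_{0\leq j\leq n}Y_j\qquad\text{and}\qquad-\sum_{j=0}^nT_j\leq\lambda(t)-t\leq\Lambda_{\lambda(t)}.
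\]
\end{proposition}

\begin{proof}
This is clear for $t<\btau_1$. Let $t\in[\btau_n,\btau_{n+1})$, so that $\lambda(t)\in[s_n,t_n)$ and $N_{\lambda(t)}=n$. By \eqref{construction},
\[
 \bX_t-\cX_{\lambda(t)}=\int_0^{(t-\btau_n)\wedge T_n}U^n_s\dr s-\big(X_{s_n}-\underline{X}_{\lambda(t)}\big).
\]
During the launch, the integral lies in $[0,Y_n]$ and the bracket vanishes by \eqref{minimum}. After the launch, the integral equals $Y_n$, and the bracket lies in $[0,Y_n]$ by \eqref{minimum} and the definition of $t_n$. This proves the first assertion. Next, the definitions of $\btau_n$ and $\lambda$ give
\[
 \lambda(t)-t=\sum_{j=1}^{n-1}(s_{j+1}-t_j)-\sum_{j=0}^{n-1}T_j-(t-\btau_n)\wedge T_n,
\]
and the first sum lies in $[0,\Lambda_{\lambda(t)}]$ by \eqref{minimum}.
\end{proof}

\subsection{Convergence of the time-change}

We now control the quantities which appear in Proposition \ref{P_compare}. The first lemma holds for any $\mu$, and is proved in Subsection \ref{S_count}. The second is the only place where Assumption \ref{A_mu} is used.

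\begin{lemma}\label{L_count}
We have $\lim_{A\to\infty}\limsup_{t\to\infty}\PP(N_t>At^{1/2})=0$.
\end{lemma}

\begin{lemma}\label{L_small}
Under Assumption \ref{A_mu}, $n^{-2/\alpha}\max_{0\leq j\leq n}Y_j$ and $n^{-2}\sum_{j=0}^nT_j$ tend to $0$ in probability as $n\to\infty$.
\end{lemma}

\begin{proof}
The finite variables $Y_0$ and $T_0$ may be ignored. Let $M\sim\mu$. Since $\sca(v)\sim v^{\beta+1}/(\beta+1)$, Assumption \ref{A_mu} reads $\PP(\sca(M)>x)=o(x^{-1/2})$. Therefore
\[
 \EE\Big[1\wedge\frac{\sca(M)}{x}\Big]=\frac1x\int_0^x\PP(\sca(M)>w)\dr w=o(x^{-1/2})\qquad\text{as }x\to\infty.
\]
By Lemma \ref{L_launch}-\textit{(i)}, we get $\PP(Y_1>y)=o(y^{-\alpha/2})$ and $\PP(T_1>y)=o(y^{-p/2})$. The first estimate and a union bound give the claim on the maximum. The second gives $\EE[T_1^{1/2}]<\infty$, since $p>1$. By the law of large numbers, a.s.,
\[
 \frac{1}{n^2}\sum_{j=1}^nT_j\leq\Big(\frac1n\max_{1\leq j\leq n}T_j^{1/2}\Big)\Big(\frac1n\sum_{j=1}^nT_j^{1/2}\Big)\longrightarrow0.\qedhere
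\]
\end{proof}

\begin{proposition}\label{P_clock}
Under Assumption \ref{A_mu}, in probability as $t\to\infty$,
\[
 t^{-1}\lambda(t)\to1\qquad\text{and}\qquad t^{-1/\alpha}\sup_{u\leq t}|\bX_u-\cX_{\lambda(u)}|\to0.
\]
\end{proposition}

\begin{proof}
\textit{Step 1:} We show that $\Lambda_t/t\to0$ in $L^1$. By time reversal, $R^\alpha_1$ has the law of $\sup_{s\leq1}Z^\alpha_s$. The event that $Z^\alpha_{1/n}>0$ for infinitely many $n$ has probability at least $1/2$, hence $1$ by Blumenthal's law. So $R^\alpha_1>0$ a.s. By Theorem \ref{T_free} and (a), $u^{-1/\alpha}\cX_u\to R^\alpha_1$ in law as $u\to\infty$. The portmanteau theorem gives $\PP(\cX_u=0)\to0$, whence $\EE[\Lambda_t]=o(t)$.

\medskip\noindent
\textit{Step 2:} Fix $A>0$, let $n=\lceil At^{1/2}\rceil$, and consider the event $\Omega_{t,A}=\{\Lambda_{2t}<t,\ N_{2t}\leq n\}$. On this event, Proposition \ref{P_compare} gives
\[
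 \lambda(t)-\Lambda_{\lambda(t)}\leq t<2t-\Lambda_{2t}.
\]
As $u\mapsto u-\Lambda_u$ is non-decreasing, it follows that $\lambda(t)<2t$. Using Proposition \ref{P_compare} again, we find on $\Omega_{t,A}$ that
\[
 |\lambda(t)-t|\leq\Lambda_{2t}+\sum_{j=0}^nT_j\qquad\text{and}\qquad\sup_{u\leq t}|\bX_u-\cX_{\lambda(u)}|\leq\max_{0\leq j\leq n}Y_j.
\]
By Step 1 and Lemma \ref{L_small}, the right-hand sides are respectively $o(t)$ and $o(t^{1/\alpha})$ in probability. By Step 1 and Lemma \ref{L_count}, $\limsup_{t\to\infty}\PP(\Omega_{t,A}^c)\to0$ as $A\to\infty$. The result follows.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{P_law}, we may work with the process \eqref{construction}. Theorem \ref{T_free} and Proposition \ref{P_clock} allow us to apply Lemma \ref{L_transfer} with $G=\cX$, $H=\bX$ and $c=1$. Hence $\bX$ has scaling limit $R^\alpha$. Since $R^\alpha$ is a.s.\ continuous at any fixed time, (a) gives the convergence of the finite dimensional distributions.
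\end{proof}

\subsection{The number of collisions}\label{S_count}

\begin{proof}[Proof of Lemma \ref{L_count}]
Let $\underline{S}_k=\min_{j\leq k}S_j$, and let $\varrho_n$ be the number of distinct values among $\underline{S}_0,\dots,\underline{S}_n$. Equivalently, $\varrho_n$ counts the $k\in\{0,\dots,n\}$ such that $S_k<S_j$ for all $j<k$.

\medskip\noindent
\textit{Step 1:} We show that $\EE[\varrho_n]\leq(2n+1)^{1/2}$. Set $q_0=1$ and $q_k=\PP(S_1>0,\dots,S_k>0)$. Reversing the order of the steps and using symmetry, we have $\PP(S_k<S_j\text{ for all }j<k)=q_k$. Thus $\EE[\varrho_n]=q_0+\dots+q_n$. Moreover, the event that $k$ is the unique minimizer of $(S_j)_{0\leq j\leq\ell}$ has probability $q_kq_{\ell-k}$, and for fixed $\ell$ these events are disjoint. Hence
\[
 \EE[\varrho_n]^2\leq\sum_{\ell=0}^{2n}\sum_{k=0}^{\ell}q_kq_{\ell-k}\leq2n+1.
\]

\noindent
\textit{Step 2:} We show that, on the event $\{\gamma_n>t\}$,
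\begin{equation}\label{packing}
 \sum_{j=1}^{N_t}(Y_j\wedge1)\leq2\varrho_n.
\end{equation}
Let $j\leq N_t$, and let $k<n$ be such that $s_j\in[\gamma_k,\gamma_{k+1})$. Since $V_{s_j}=0$, \eqref{cycle} shows that $s_j<\theta_k$, so that $X\geq S_k-1$ on $[\gamma_k,s_j]$. It also shows that $X\geq(S_i-1)\wedge S_{i+1}$ on $[\gamma_i,\gamma_{i+1}]$ for every $i<k$. Therefore
\[
 X_{s_j}=\underline{X}_{s_j}\in[\underline{S}_k-1,\underline{S}_k].
\]
The intervals $\big(X_{s_j}-(Y_j\wedge1),X_{s_j}\big]$, $j\leq N_t$, are thus contained in $\bigcup_{k\leq n}[\underline{S}_k-2,\underline{S}_k]$, a set of Lebesgue measure at most $2\varrho_n$. They are disjoint by \eqref{minimum}, and \eqref{packing} follows.

\medskip\noindent
\textit{Step 3:} Take $n=\lceil2t/\bar\gamma\rceil$. By the law of large numbers, $\PP(\gamma_n>t)\to1$ as $t\to\infty$, and the random variable $\eta=\inf_{\ell\geq1}\ell^{-1}\sum_{j=1}^{\ell}(Y_j\wedge1)$ is a.s.\ positive. By \eqref{packing}, $N_t\leq2\varrho_n/\eta$ on $\{\gamma_n>t\}$. By Step 1, $t^{-1/2}\varrho_n$ is bounded in $L^1$ for $t\geq1$. This proves the lemma.
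\end{proof}

\section{$\Mone$-convergence of the free process}\label{S_free}

\begin{proof}[Proof of Lemma \ref{L_walk}]
Let $b=\EE[\sca(|V_{\theta_0}|)]\leq\sca(1)$. The even function $f(v)=2\int_0^vm(u)^{-1}\int_0^um(r)\dr r\,\dr u$ satisfies $\mathcal{L}f=1$ and $f(0)=0$, so $\EE[\theta_0]=\EE[f(|V_{\theta_0}|)]$ by It\^o's formula. For $v\geq0$, Fubini's theorem gives $f(v)=2\int_0^\infty(\sca(v)-\sca(r\wedge v))m(r)\dr r$. Adding the formula of Lemma \ref{L_launch}-\textit{(iii)}, we obtain
\[
 f(v)+\EE_v[T]=2\sca(v)\int_0^\infty m(r)\dr r=\frac{\sca(v)}{c_\beta}.
\]
By the strong Markov property at $\theta_0$ and symmetry, $\bar\gamma=b/c_\beta<\infty$. Also $\bar\gamma>0$, since $\theta_0>0$ a.s.

Given $V_{\theta_0}=v$, the variable $|S_1-X_{\theta_0}|$ has the law of $Y$ under $\PP_{|v|}$. By Lemma \ref{L_launch}-\textit{(i)}-\textit{(ii)} and dominated convergence, $y^\alpha\PP(|S_1-X_{\theta_0}|>y)\to Kb=Kc_\beta\bar\gamma$. This suffices, because $|X_{\theta_0}|\leq1$.
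\end{proof}

\begin{proof}[Proof of Theorem \ref{T_free}]
Let $\hat{S}$ be the linear interpolation of $S$. We have
\[
 \frac{\pi Kc_\beta\bar\gamma}{2\Gamma(\alpha)\sin(\pi\alpha/2)}=\bar\gamma\sigma_\alpha,
\]
so Lemma \ref{L_walk}, (e) and (d) show that $\hat{S}$ has scaling limit $(Z^\alpha_{\bar\gamma t})_{t\geq0}$. Define a clock $\kappa$ by
\[
 \kappa(t)=k\ \text{ on }[\gamma_k,\theta_k),\qquad\kappa(t)=k+h_t\ \text{ on }[\theta_k,\gamma_{k+1}),\qquad\text{where }h_t=\frac{X_t-X_{\theta_k}}{S_{k+1}-X_{\theta_k}}.
\]
If the second interval is not empty, then $X$ is strictly monotone on it by \eqref{cycle}, and $h_t$ increases from $0$ to $1$. So $\kappa$ is c\`adl\`ag and non-decreasing, and $\kappa(t)/t\to1/\bar\gamma$ a.s.\ by the law of large numbers. The difference $X_t-\hat{S}_{\kappa(t)}$ equals $X_t-S_k$ on the first interval and $(1-h_t)(X_{\theta_k}-S_k)$ on the second. By \eqref{cycle}, it is bounded by $1$ in absolute value. Lemma \ref{L_transfer}, with $G=\hat{S}$, $H=X$, the clock $\kappa$ and $c=1/\bar\gamma$, completes the proof.
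\end{proof}

\end{document}
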